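\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\title{Markov's inequality in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

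\begin{document}

\begin{abstract}
We determine the o-minimal expansions of the real field in which every fat
compact definable set, of any dimension, satisfies Markov's inequality for
polynomials. They are exactly those in which definable functions of one
variable have Puiseux expansions to every finite order, with denominators that
are bounded in definable families. The same condition characterizes H\"older
continuity of the pluricomplex Green function. The proof uses no resolution of
singularities. When the condition fails, the Markov property of an individual
set can depend on small denominators: for every $n\ge4$, we give an explicit
family of cusps in $\RR^n$ which satisfy Markov's inequality for almost all
values of their exponents, but violate it for a residual set of values.
\end{abstract}

\maketitle

\section{Introduction}

Markov's classical inequality bounds the derivative of a polynomial $P$ on
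$[-1,1]$ by $(\deg P)^2$ times the maximum of $|P|$. A compact set
$E\subseteq\RR^n$ on which such a bound holds, with some constant and some
power of the degree, is called a \emph{Markov set}. These are the sets on which
smooth functions can be recognized from their rate of polynomial approximation
\cite{Ple90}. Whether a set with cusps is a Markov set is a delicate matter.
The cusp $\{0\le y\le x^k,\ 0\le x\le1\}$ is one \cite{Goe}, whereas the closure
of $\{0\le y\le e^{-1/x},\ 0<x\le1\}$ is not \cite{Zer}. The fundamental result
is due to Paw{\l}ucki and Ple\'sniak \cite{PP}: every compact subanalytic set
which is \emph{fat}, i.e., the closure of its interior, is a Markov set.

Most metric properties of subanalytic sets persist in polynomially bounded
o-minimal structures, and Ple\'sniak \cite{Ple03} began the task of carrying
this theory over to them. The basic problem is the following.
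\begin{quote}
In which o-minimal expansions of the real field is every fat compact definable
set a Markov set?
\end{quote}
Pierzcha{\l}a obtained positive answers for the quasianalytic structures of
\cite{RSW} and for a certain substructure of the structure of convergent
generalized power series \cite{Pie05,Pie12}. Rainer
\cite[Proposition~6.3]{Rai} treats definable sets which admit a smooth
rectilinearization. To our knowledge, no necessary and sufficient condition was
known. In this paper we give one.

Planar sets, including cusps with irrational exponents, have been studied in
detail by Pierzcha{\l}a \cite{Pie05,Pie10,Pie12}, and we claim no novelty for
the planar special cases of what follows. Our concern is arbitrary dimension.

\subsection{Puiseux expansions in families}

The answer only involves functions of one variable. We say that a structure has
\emph{uniform Puiseux expansions} if, for every bounded definable family of
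functions $f_a$ on $(0,1)$ and every $N$, there is a single $r$ such that each
$f_a(x)$ agrees with a polynomial in $x^{1/r}$ up to $O(x^N)$. Nothing is
required of the coefficients of these polynomials or of the implied constants.
We show that this holds if and only if all fat compact definable sets are
Markov sets.

If a family violates the condition, the counterexample is the tube
$|y-f_a(x)|\le x^N$. Near suitable points of its edge $x=0$, the orders of
vanishing of polynomials along the tube form a set of large density. This allows
us to write down a M\"untz polynomial which equals $1$ at the edge and is small
on a long range of scales. A product of rescaled copies of it has small degree
and a large derivative. A qualitative precursor of this phenomenon is the
theorem of Levenberg and Poletsky \cite{LP} that, for irrational $\alpha>0$, the
origin does not lie in the pluripolar hull of a branch of $y=x^\alpha$.

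\subsection{Relation to uniformly polynomially cuspidal sets}

The positive results quoted above are proved by showing that the sets in
question are \emph{uniformly polynomially cuspidal} (UPC). This means that every
$a\in E$ is the initial point of a polynomial arc $h$ of degree at most $d$ with
$\dist(h(t),\RR^n\setminus E)\ge ct^N$ on $[0,1]$, where $d$, $N$ and $c>0$ do
not depend on $a$. The hard part is the uniformity of $c$, and this is where
rectilinearization enters.

We show that for definable sets in polynomially bounded structures this
uniformity is not needed. It suffices that every point is the initial point of a
polynomial arc of bounded degree which enters the interior. In all dimensions,
this already implies that the pluricomplex Green function is H\"older
continuous. It is a quantitative counterpart of Ple\'sniak's theorem
\cite{Ple03} that such a set is pluriregular at the points which can be reached
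from its interior by a definable smooth arc.

\subsection{Small denominators}

In a structure without uniform Puiseux expansions, one would still like to
recognize the Markov sets by the shape of their cusps. We do not give such a
criterion. Instead we show that in dimension at least $4$, any criterion has to
be arithmetic. For $\lambda\in(0,\infty)^m$, consider
\begin{equation}\label{eq:E}
E_\lambda:=\bigl\{(x,y)\in[0,1]^m\times\RR \bigm|
x_i\ge x_j^2\text{ for all }i,j,\quad |y-x^\lambda|\le x_1x^\lambda\bigr\},
\end{equation}
where $x^\lambda=x_1^{\lambda_1}\cdots x_m^{\lambda_m}$. For $m=1$, this is a
Markov set exactly when $\lambda$ is rational. For $m\ge3$, it is a Markov set
whenever $\lambda$ is Diophantine, for instance for
$\lambda=(\sqrt2,\sqrt3,\sqrt5)$, although no polynomial arc enters it from the
origin. For a residual set of $\lambda$, it is not a Markov set. Diophantine
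conditions are known to govern polynomial estimates on exponential curves
\cite{CP}. We have not seen them decide the Markov property of a fat set.

\subsection{Summary of the results}

\begin{enumerate}
\item An o-minimal expansion of the real field has uniform Puiseux expansions if
and only if all its fat compact sets are Markov sets, if and only if they all
have H\"older continuous Green functions (Theorem~\ref{thm:main}). In that case,
the definable Markov sets are exactly the fat compact definable sets
(Corollary~\ref{cor:fat}).
\item In every polynomially bounded structure, accessibility by polynomial arcs
of bounded degree implies H\"older continuity (Theorem~\ref{thm:arcs}).
\item For $m\ge3$, the set of $\lambda$ for which $E_\lambda$ is a Markov set is
meagre and of full measure (Theorem~\ref{thm:dioph}).
\end{enumerate}

\subsection{Outline of the paper}

Section~\ref{sec:setting} contains the definitions and the known facts that we
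use. In Section~\ref{sec:main} we state and prove (1) and (2). The tools for
the two directions are developed in Sections~\ref{sec:arcs} and \ref{sec:obs}.
Both are used again in Section~\ref{sec:dioph}, where we prove (3).

\section{Setting}\label{sec:setting}

\subsection{Notation and conventions}

\begin{conv}
We write $\NN=\{1,2,\dots\}$. On $\RR^n\subseteq\CC^n$, the maximum norm is
denoted by $|\cdot|$ and the Euclidean norm by $|\cdot|_2$. Distances refer to
the maximum norm. Compact sets are non-empty, and $\|P\|_E:=\max_E|P|$.
Polynomials have complex coefficients unless they are called real.
\end{conv}

\begin{defn}
Let $E\subseteq\RR^n$ be compact.
\begin{enumerate}
\item $E$ is a \emph{Markov set with exponent $\sigma>0$} if there is an $A$
such that $\|\partial_iP\|_E\le A(\deg P)^\sigma\|P\|_E$ for all $i$ and all
non-zero polynomials $P$. It is a \emph{Markov set} if this holds for some
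$\sigma$.
\item The \emph{pluricomplex Green function} of $E$ is
\[
V_E(z):=\sup\Bigl\{\frac{\log^+|P(z)|}{\deg P}\Bigm|
\deg P\ge1,\ \|P\|_E\le1\Bigr\},\qquad z\in\CC^n.
\]
\item $E$ has the \emph{H\"older continuity property} (HCP) if there are
$C,\beta>0$ such that $V_E(z)\le C\dist(z,E)^\beta$ whenever $\dist(z,E)\le1$.
\end{enumerate}
\end{defn}

The following facts are standard.

\begin{lem}\label{lem:basic}
Let $E\subseteq\RR^n$ be compact.
\begin{enumerate}
\item For $w\in\CC$, we have $V_{[-1,1]}(w)\le(2\dist(w,[-1,1]))^{1/2}$.
\item If $x+[-\rho,\rho]^n\subseteq E$, then
$V_E(x+\zeta)\le n(2|\zeta|/\rho)^{1/2}$ for all $\zeta\in\CC^n$. In
particular, $V_E$ is then bounded on bounded sets.
\item If $E$ has HCP, then it is a Markov set.
\item If $E$ is a Markov set with constants $A$ and $\sigma$, then for $a\in E$
and $z\in\CC^n$,
\[
|P(z)-P(a)|\le\bigl(\exp(nA(\deg P)^\sigma|z-a|)-1\bigr)\|P\|_E .
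\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the classical formula
$\cosh V_{[-1,1]}(w)=(|w-1|+|w+1|)/2$. For (2), apply (1) to one variable after
the other. For (3), use Cauchy's estimate on discs of radius
$(\deg P)^{-1/\beta}$. For (4), iterate Markov's inequality in the Taylor
expansion of $P$ at $a$.
\end{proof}

The converse of (3) is the subject of the recent preprint \cite{BP}. We will not
need it.

\subsection{O-minimal structures}

Throughout, $\cR$ is an o-minimal expansion of the real field, and
\emph{definable} means definable in $\cR$ with parameters. We freely use $C^k$
cell decomposition, dimension theory and definable choice; see \cite{DM}. Recall
that $\cR$ is \emph{polynomially bounded} if every definable function
$\RR\to\RR$ is $O(x^N)$ at $+\infty$ for some $N$. We need the following results
of Miller.

\begin{thm}[{\cite{Mil1,Mil2}; see also \cite[Section~4]{DM}}]\label{thm:miller}
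\leavevmode
\begin{enumerate}
\item If $\cR$ is not polynomially bounded, then $\exp$ is definable.
\item Let $\cR$ be polynomially bounded and let $f\colon A\times(0,1)\to\RR$ be
definable. Then there is a finite set $Q\subseteq\RR$ such that $x\mapsto x^q$
is definable for each $q\in Q$, and such that the following holds for each
$a\in A$. Either $f(a,x)=0$ for all small $x$, or $f(a,x)/x^q$ has a finite
non-zero limit as $x\to0$ for some $q\in Q$.
\item The expansion of the real field by all power functions $x^q$, $q\in\RR$,
is o-minimal and polynomially bounded.
\end{enumerate}
\end{thm}

\subsection{The main condition: uniform Puiseux expansions}

\begin{defn}\label{defn:upe}
$\cR$ has \emph{uniform Puiseux expansions} if for every bounded definable
function $f\colon A\times(0,1)\to\RR$ and every $N\in\NN$, there is an $r\in\NN$
with the following property. For each $a\in A$, there is a real polynomial $p_a$
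such that
\begin{equation}\label{eq:upe}
f(a,x)=p_a(x^{1/r})+O(x^N)\qquad\text{as }x\to0.
\end{equation}
The implied constant may depend on $a$.
\end{defn}

\begin{rmk}\label{rmk:Ar}
One can always take $\deg p_a\le rN$. Hence for fixed $f$ and $N$, the set $A_r$
of those $a$ for which \eqref{eq:upe} can be achieved is definable. Clearly
$A_r\subseteq A_{rr'}$. By the compactness theorem, uniform Puiseux expansions
therefore amount to the following: in every elementary extension of $\cR$, each
individual bounded definable function on $(0,1)$ has a Puiseux expansion to
every finite order.
\end{rmk}

\begin{exa}\label{exa:upe}
The structure of globally subanalytic sets has uniform Puiseux expansions, by
Puiseux's theorem with parameters \cite{Paw}. A structure defining an irrational
power function does not. So by Theorem~\ref{thm:miller}~(1), uniform Puiseux
expansions imply polynomial boundedness. The condition also fails in any
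structure defining $\sum_{j\ge1}2^{-j}x^{2-1/j}$ on $(0,1)$. This function
generates a polynomially bounded o-minimal structure by \cite{DS}.
\end{exa}

\section{The structures in which Markov's inequality holds}\label{sec:main}

\subsection{Statement of the results}

\begin{thm}\label{thm:main}
For an o-minimal expansion $\cR$ of the real field, the following are
equivalent.
\begin{enumerate}
\item $\cR$ has uniform Puiseux expansions.
\item For every $n$, every fat compact definable subset of $\RR^n$ has HCP.
\item For every $n$, every fat compact definable subset of $\RR^n$ is a Markov
set.
\end{enumerate}
\end{thm}

The implication (1) $\Rightarrow$ (2) comes from a statement about individual
sets.

\begin{defn}
A point $a\in E$ is \emph{$d$-accessible} if there is a real polynomial map
$h\colon\RR\to\RR^n$ of degree at most $d$ with $h(0)=a$ and
$h((0,1])\subseteq\Int E$.
\end{defn}

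\begin{thm}\label{thm:arcs}
Let $\cR$ be polynomially bounded and let $E\subseteq\RR^n$ be compact and
definable. If there is a $d$ such that every point of $E$ is $d$-accessible,
then $E$ has HCP.
\end{thm}

\begin{cor}\label{cor:fat}
If $\cR$ has uniform Puiseux expansions, then a compact definable set is a
Markov set if and only if it is fat.
\end{cor}

\begin{proof}
One direction is Theorem~\ref{thm:main}. Suppose that $E$ is not fat, and let
$k\in\NN$. By $C^k$ cell decomposition, there is a point $a$ near which $E$ is a
$C^k$ submanifold of dimension less than $n$. Taking a Taylor polynomial of a
local equation, we find a polynomial $P$ with $\nabla P(a)\ne0$ and
$|P(x)|\le C|x-a|^k$ on $E$. Fix $B>\max_E|x-a|_2^2$. The polynomial
$P(x)(1-|x-a|_2^2/B)^D$ has the same gradient at $a$ as $P$, and its norm on $E$
is $O(D^{-k/2})$ as $D\to\infty$. So any exponent in Markov's inequality is at
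least $k/2$, and $k$ was arbitrary.
\end{proof}

\subsection{From arcs to H\"older continuity}\label{sec:arcs}

We start with an estimate at one point. This is the argument of Paw{\l}ucki and
Ple\'sniak \cite{PP}, with the dependence on $c$ made explicit.

\begin{lem}\label{lem:point}
Let $E\subseteq\RR^n$ be compact with non-empty interior, and let $d,N\in\NN$.
There is a constant $C$ with the following property. If $h$ is a real polynomial
map of degree at most $d$ and $c>0$ is such that
\begin{equation}\label{eq:cusp}
\dist(h(t),\RR^n\setminus E)\ge ct^N\qquad\text{for }0<t\le1,
\end{equation}
then $V_E(z)\le C(|z-h(0)|/c)^{1/(2N+2)}$ whenever $\dist(z,E)\le1$.
\end{lem}

\begin{proof}
Set $\zeta:=z-h(0)$ and $\tau:=(|\zeta|/c)^{1/(N+1)}$. Since $h(0)\in E$ and
$V_E$ is bounded on bounded sets, we may assume $0<\tau\le1/2$. For
$t\in[\tau,1]$ we have $|\zeta|/(ct^N)\le\tau$, so
$V_E(h(t)+\zeta)\le n\sqrt{2\tau}$ by Lemma~\ref{lem:basic}~(2).

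Let $P$ have degree $D\ge1$ and $\|P\|_E\le1$. The polynomial
$t\mapsto P(h(t)+\zeta)$ has degree at most $dD$ and is bounded by
$\exp(Dn\sqrt{2\tau})$ on $[\tau,1]$. The increasing affine map from $[\tau,1]$
onto $[-1,1]$ sends $0$ to a point at distance at most $4\tau$ from $[-1,1]$.
Lemma~\ref{lem:basic}~(1) gives
$D^{-1}\log|P(z)|\le n\sqrt{2\tau}+d\sqrt{8\tau}$.
\end{proof}

The constant $c$ may degenerate as $h(0)$ varies. The next lemma shows that this
is harmless, because we are free to use an arc starting at a nearby point. No
continuity of the function $c$ is assumed.

\begin{lem}\label{lem:unif}
Let $\cR$ be polynomially bounded, let $E$ be compact and definable, and let
$c\colon E\to(0,1]$ be definable. Then there is a $\theta>0$ such that for all
small $\delta>0$,
\[
g(\delta):=\sup_{x\in E}\,\inf_{a\in E}\frac{|x-a|+\delta}{c(a)}\le\delta^\theta.
\]
\end{lem}

\begin{proof}
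The function $g$ is finite, positive and definable. Given $\eps>0$, finitely
many of the balls $\{|x-a|<\eps c(a)\}$ cover $E$, say those with centres
$a_1,\dots,a_k$. Then $g(\delta)\le2\eps$ for $\delta\le\eps\min_ic(a_i)$. Thus
$g(\delta)\to0$ as $\delta\to0$. By Theorem~\ref{thm:miller}~(2), $g$ is
asymptotic to a multiple of $\delta^q$ for some $q>0$, and any $\theta\in(0,q)$
will do.
\end{proof}

The following proposition contains Theorem~\ref{thm:arcs} as the case
$S=\emptyset$. The general case is needed in Section~\ref{sec:dioph}.

\begin{prop}\label{prop:hcp}
Let $\cR$ be polynomially bounded, let $E\subseteq\RR^n$ be compact and
definable with non-empty interior, let $S\subseteq E$ be finite, and let
$d\in\NN$. Suppose that every point of $E\setminus S$ is $d$-accessible, and
that for each $a\in S$ there is a $\beta>0$ with $V_E(z)=O(|z-a|^\beta)$ as
$z\to a$. Then $E$ has HCP.
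\end{prop}

\begin{proof}
The real polynomial maps $h$ of degree at most $d$ with
$h((0,1])\subseteq\Int E$ form a definable family. For each of them, the
function $\dist(h(t),\RR^n\setminus E)$ is continuous and positive on $(0,1]$.
By Theorem~\ref{thm:miller}~(2), there is one $N$ such that each $h$ in the
family satisfies \eqref{eq:cusp} for some $c>0$.

For $a\in E\setminus S$, let $c(a)$ be half the supremum of those $c\in(0,1]$
for which \eqref{eq:cusp} holds for some $h$ in the family with $h(0)=a$. For
$a\in S$, set $c(a):=1$. This function is definable and positive. By
Lemma~\ref{lem:point} and the assumption on $S$, there are $C,\beta>0$ such that
\[
V_E(z)\le C\bigl(|z-a|/c(a)\bigr)^\beta
\qquad\text{for all $a\in E$ and all $z$ with $\dist(z,E)\le1$.}
\]
Let $\delta:=\dist(z,E)$ be small and positive, and let $x\in E$ be closest to
$z$. Then $|z-a|\le|x-a|+\delta$. Taking the infimum over $a$ and applying
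Lemma~\ref{lem:unif}, we obtain $V_E(z)\le C\delta^{\theta\beta}$. For the
remaining $\delta\le1$, use that $V_E$ is bounded on bounded sets.
\end{proof}

\subsection{An obstruction to Markov's inequality}\label{sec:obs}

Our building block is a divided difference of exponentials, familiar from the
theory of M\"untz polynomials. We need its bounds to be stable under small
changes of the coefficients.

\begin{lem}\label{lem:muntz}
Let $M\ge30$, let $1\le\mu_1<\dots<\mu_M\le\Lambda$, and set
$Y:=M/(30\Lambda)$. There are $c_1,\dots,c_M\in\RR$ and $\eps\in(0,1]$ such that
for all $\eps_k\in\CC$ with $|\eps_k|\le\eps$, the function
$G(w):=1-\sum_kc_k(1+\eps_k)e^{-\mu_kw}$ satisfies
\[
|G(w)|\le
\begin{cases}
1&\text{if }w\ge0,\\
e^{-M}&\text{if }-Y\le w\le0,\\
e^{3\Lambda|w|}&\text{if }w\le-Y.
\end{cases}
\]
\end{lem}

\begin{proof}
Set $c_k:=\prod_{j\ne k}\mu_j/(\mu_j-\mu_k)$ and
$G_0(w):=1-\sum_kc_ke^{-\mu_kw}$. Choose $\eps$ such that
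$\eps\sum_k|c_k|\le e^{-3M}$.

For $w\ge0$, $G_0$ is the distribution function of a sum of independent
exponential random variables with rates $\mu_1,\dots,\mu_M$. (Expand the Laplace
transform $\prod_k\mu_k/(p+\mu_k)$ into partial fractions.) Hence
$0\le G_0(w)\le1-e^{-\mu_1w}$. Since $|G(w)-G_0(w)|\le e^{-\mu_1w}$, the first
bound follows.

Now let $w\le0$. The divided difference of $\mu\mapsto e^{-\mu w}$ at the nodes
$0,\mu_1,\dots,\mu_M$ equals $(-1)^MG_0(w)/\prod_k\mu_k$. It also equals
$(-w)^Me^{-\xi w}/M!$ for some $\xi\in[0,\Lambda]$. Therefore
\[
|G(w)|\le\Bigl(\frac{(\Lambda|w|)^M}{M!}+e^{-3M}\Bigr)e^{\Lambda|w|}.
\]
If $|w|\le Y$, then $\Lambda|w|\le M/30$. Using $M!\ge(M/e)^M$, the right hand
side is at most $(e^{31/30}/30)^M+e^{-2M}\le2e^{-2M}\le e^{-M}$. If $|w|\ge Y$,
then $\Lambda|w|\ge1$, and the right hand side is at most
$2e^{2\Lambda|w|}\le e^{3\Lambda|w|}$.
\end{proof}

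In the next proposition, one should think of $t$ as the distance to the edge of
a cusp, and of $b$ as the squared distance from $z_0$ along that edge.

\begin{prop}\label{prop:obs}
Let $E\subseteq\RR^n$ be compact, let $z_0\in E$, and let $R\ge120$ be an
integer. Let $t$ and $b$ be real polynomials which vanish at $z_0$ and are
non-negative on $E$, and set $\rho:=\max(t,b^R)$. Assume the following.
\begin{enumerate}
\item There are a polynomial $P$ and a number $\nu>0$ with
$\nu,2\nu,\dots,R\nu\notin\ZZ$ such that $P=t^\nu+o(\rho^\nu)$ on $E$. That is,
for every $\eps>0$ we have $|P-t^\nu|\le\eps\rho^\nu$ at all points of $E$ where
$\rho$ is small enough.
\item There is a $q>0$ such that for every small $\tau>0$, some $z\in E$
satisfies $t(z)=\tau$, $b(z)=0$ and $|z-z_0|\le\tau^q$.
\end{enumerate}
If $E$ is a Markov set with exponent $\sigma$, then $\sigma\ge qR/62$.
\end{prop}

\begin{proof}
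Set $l_0:=\lceil R\nu\rceil$, $M:=Rl_0$ and $\Lambda:=2l_0$. The numbers
$l+i\nu$ with integers $1\le l\le l_0$ and $0\le i<R$ are distinct and lie in
$[1,\Lambda]$. Call them $\mu_1<\dots<\mu_M$. For $\mu_k=l+i\nu$, set
$P_k:=t^lP^i$, so that $P_k=t^{\mu_k}+o(\rho^{\mu_k})$ on $E$. Take $c_k$ and
$\eps$ from Lemma~\ref{lem:muntz}, and note that $Y=R/60\ge2$. Fix $w_*>0$ such
that for all $k$,
\begin{equation}\label{eq:Pk}
|P_k-t^{\mu_k}|\le\eps\rho^{\mu_k}\qquad\text{on }E\cap\{\rho\le e^{-w_*}\}.
\end{equation}

Let $J$ be a large integer. Constants denoted by $C$ do not depend on $J$. Set
$L:=w_*+(J+1)Y$ and $w_j:=L-jY$, and define
\[
Q_j:=1-\sum_kc_ke^{\mu_kw_j}P_k,\qquad H:=\prod_{j=0}^JQ_j^{2^j}.
\]
The sum of the exponents in $H$ is less than $2^{J+1}\le e^{L/Y}=e^{60L/R}$. We
estimate $H$ at a point of $E$, distinguishing three cases.

\medskip

\textbf{Case 1:} $b\le e^{-2L/R}$ and $e^{-2L}\le t\le e^{-w_*}$.

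Here $\rho=t$. Write $t=e^{-w}$. By \eqref{eq:Pk}, we have $Q_j=G(w-w_j)$ at our
point, for a function $G$ as in Lemma~\ref{lem:muntz}. If $w\ge w_0$, all
factors of $H$ have modulus at most $1$. Otherwise $w_{i+1}\le w\le w_i$ for
some $0\le i\le J$. Then the factors with $j>i$ have modulus at most $1$, and
\[
\log|H|\le-2^iM+\sum_{j<i}2^j\cdot3\Lambda(i-j+1)Y\le2^i(-M+9\Lambda Y)<0.
\]
So $|H|\le1$ in this case. If $t=e^{-L}$, we even have $|H|\le|Q_0|\le e^{-M}$.

\medskip

\textbf{Case 2:} $b\le e^{-2L/R}$ and $t<e^{-2L}$.

Here $\rho\le e^{-2L}$, so $|P_k|\le2e^{-2L\mu_k}$ by \eqref{eq:Pk}. Since
$\mu_k\ge1$ and $w_j\le L$, we get $|Q_j-1|\le Ce^{-L}$. As
$2^{J+1}\le e^{L/2}$, this gives $|H|\le2$ for large $J$.

\medskip

\textbf{Case 3:} all other points.

Here $t+b\ge e^{-2L/R}$ for large $J$. We only use the trivial bound
$|Q_j|\le Ce^{\Lambda L}$, which gives $\log|H|\le C_1Le^{60L/R}$ for some $C_1$
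independent of $J$.

\medskip

Now set $B:=\max_E(t+b)$ and
\[
F:=H\cdot\Bigl(1-\frac{t+b}B\Bigr)^D,\qquad D:=\lceil BC_1Le^{62L/R}\rceil .
\]
The second factor takes values in $[0,1]$ on $E$, and in Case~3 it is at most
$\exp(-C_1Le^{60L/R})$. Hence $\|F\|_E\le2$. Moreover, $F(z_0)=1$ and
$\deg F\le CLe^{62L/R}$. At the point $z$ given by (2) for $\tau=e^{-L}$, we have
$|F(z)|\le1/2$ by Case~1. Lemma~\ref{lem:basic}~(4) therefore yields
\[
\log(5/4)\le nA\bigl(CLe^{62L/R}\bigr)^\sigma e^{-qL}.
\]
Letting $J\to\infty$, we obtain $q\le62\sigma/R$.
\end{proof}

\subsection{Proof of the main theorem}

The implication (2) $\Rightarrow$ (3) of Theorem~\ref{thm:main} is
Lemma~\ref{lem:basic}~(3). We prove the two others.

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
By Example~\ref{exa:upe}, $\cR$ is polynomially bounded. Let $E$ be fat, compact
and definable. Definable choice gives a definable map
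$\varphi\colon E\times(0,1)\to\Int E$ with $|\varphi(a,x)-a|<x$. By
Theorem~\ref{thm:miller}~(2), there is an $N$ such that for each $a$,
\[
\dist(\varphi(a,x),\RR^n\setminus E)\ge x^N\qquad\text{for all small }x.
\]
Apply Definition~\ref{defn:upe} to the coordinates of $\varphi$, with $N+1$ in
place of $N$. We obtain $r$ and real polynomial maps $h_a$ of degree at most
$d:=r(N+1)$ with $\varphi(a,t^r)=h_a(t)+O(t^{d})$. Thus $h_a(0)=a$, and
$h_a(t)\in\Int E$ for all small $t>0$. After rescaling $t$, this shows that
every $a\in E$ is $d$-accessible, and Theorem~\ref{thm:arcs} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(3)\Rightarrow(1)$]
If $\cR$ is not polynomially bounded, then Zerner's cusp from the introduction
is definable, and (3) fails. So assume that $\cR$ is polynomially bounded and
that (1) fails. We construct a fat compact definable set which is not a Markov
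set.

\medskip

\textbf{Step 1: the set.}
Among all $(A,f,N)$ violating Definition~\ref{defn:upe}, choose one for which
$p:=\dim A$ is minimal. In a cell decomposition of $A$, one of the cells still
violates the definition, so we may assume $A=(0,1)^p$. If $p=0$, then $A$ is a
point, and so is every ``open box'' below. Multiplying $f$ by a constant and by
$x$, and increasing $N$ by $1$, we may also assume $|f(a,x)|\le x$.

Let $A_r$ be as in Remark~\ref{rmk:Ar}. For every $r$, the restriction of $f$ to
$(A\setminus A_r)\times(0,1)$ again violates the definition. Indeed, if $r'$
worked for it, then $rr'$ would work for $f$. By minimality of $p$,
\begin{equation}\label{eq:box}
A\setminus A_r\text{ contains an open box, for every }r.
\end{equation}
Let $E$ be the closure of the interior of
\[
\{(a,x,y)\in A\times(0,1)\times\RR\mid|y-f(a,x)|<x^N\}.
\]
This set is fat, compact and definable. Fix an integer $R\ge120$. We will verify
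the assumptions of Proposition~\ref{prop:obs} with $q=1$, at a point depending
on $R$. Since $R$ is arbitrary, this shows that $E$ is not a Markov set.

\medskip

\textbf{Step 2: an expansion with a new denominator.}
Set $r:=R!$ and take an open box $U\subseteq A\setminus A_r$, using
\eqref{eq:box}. Apply Theorem~\ref{thm:miller}~(2) to $f$, shrink $U$ so that
the same alternative and exponent occur for all $a\in U$, subtract the leading
term, and repeat. This produces exponents $1\le q_1<q_2<\dots$ and nowhere
vanishing definable coefficients $c_j\colon U\to\RR$. As long as the exponents
found so far lie in $\frac1r\ZZ$, the remainder is not $O(x^N)$, because
$U\cap A_r=\emptyset$. So there is a next exponent, and it is less than $N$.
Since $\frac1r\ZZ\cap[1,N)$ is finite, we reach an index $J$ with
\[
q_1,\dots,q_{J-1}\in\tfrac1r\ZZ,\qquad q_J\notin\tfrac1r\ZZ,\qquad q_J<N.
\]
Applying Theorem~\ref{thm:miller}~(2) once more, we find a rational
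$q'\in(q_J,N)$ such that the remainder $f-\sum_{j\le J}c_jx^{q_j}$ is
$o(x^{q'})$ for every $a\in U$.

By cell decomposition, we can shrink $U$ further and choose $x_0>0$ such that
the following hold: the $c_j$ are of class $C^{2RN}$, the function $f$ is
continuous on $U\times(0,x_0)$, and the remainder is bounded by $x^{q'}$ on
$U\times(0,x_0)$. Then every $(a,x,y)\in E$ with $a\in U$ and $x<x_0$ satisfies
\begin{equation}\label{eq:y}
\Bigl|y-\sum_{j\le J}c_j(a)x^{q_j}\Bigr|\le2x^{q'}.
\end{equation}
Fix $a_0\in U$ and set
\[
z_0:=(a_0,0,0),\qquad t:=x,\qquad b:=|a-a_0|_2^2,\qquad\rho:=\max(t,b^R).
\]
For $0<\tau<x_0$, the point $(a_0,\tau,f(a_0,\tau))$ lies in $E$ and has
distance $\tau$ from $z_0$. So $z_0\in E$, and assumption~(2) of
Proposition~\ref{prop:obs} holds with $q=1$.

\medskip

\textbf{Step 3: a polynomial detecting $q_J$.}
Let $\tilde c_j$ be the Taylor polynomial of $c_j$ at $a_0$ of order $2RN-1$, so
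that $c_j(a)-\tilde c_j(a)=O(\rho^N)$. Let $r'\in\NN$ be minimal with
$r'q_1,\dots,r'q_{J-1}\in\ZZ$, and set
\[
P(a,x,y):=\prod_{\omega^{r'}=1}
\Bigl(y-\sum_{j<J}\tilde c_j(a)\,\omega^{r'q_j}x^{q_j}\Bigr).
\]
This is a polynomial in $a$, $x^{1/r'}$ and $y$ which is invariant under
$x^{1/r'}\mapsto\omega x^{1/r'}$. Hence it is a polynomial in $a$, $x$ and $y$.
By \eqref{eq:y}, at points of $E$ where $\rho$ is small, the factor
corresponding to $\omega$ equals
\[
\sum_{j<J}(1-\omega^{r'q_j})c_j(a)x^{q_j}+c_J(a)x^{q_J}+O(\rho^{q'}).
\]
If $\omega\ne1$, then by minimality of $r'$, there is a least index
$j(\omega)<J$ with $\omega^{r'q_{j(\omega)}}\ne1$. Set $j(1):=J$. Since the
$c_j$ are continuous and $c_j(a_0)\ne0$, each factor has the form
$\kappa_\omega x^{q_{j(\omega)}}+o(\rho^{q_{j(\omega)}})$ for a constant
$\kappa_\omega\ne0$. After dividing $P$ by $\prod_\omega\kappa_\omega$, we obtain
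\[
P=t^\nu+o(\rho^\nu)\quad\text{on }E,\qquad
\nu:=q_J+\sum_{\omega\ne1}q_{j(\omega)}\notin\tfrac1r\ZZ.
\]
As $r=R!$, none of $\nu,2\nu,\dots,R\nu$ is an integer. This is assumption~(1)
of Proposition~\ref{prop:obs}.
\end{proof}

\section{Application to cusps with irrational exponents}\label{sec:dioph}

\subsection{Statement of the result}

We now turn to the sets $E_\lambda\subseteq\RR^{m+1}$ from \eqref{eq:E}. They
are compact and fat, and by Theorem~\ref{thm:miller}~(3), they are definable in
a polynomially bounded structure.

\begin{defn}
A vector $\lambda\in\RR^m$ is \emph{Diophantine} if there are $\kappa,\tau>0$
such that $\dist(j\cdot\lambda,\ZZ)\ge\kappa|j|^{-\tau}$ for all
$j\in\ZZ^m\setminus\{0\}$.
\end{defn}

Almost every $\lambda$ is Diophantine. By Liouville's inequality, so is every
$\lambda$ with algebraic entries such that $1,\lambda_1,\dots,\lambda_m$ are
linearly independent over $\QQ$.

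\begin{thm}\label{thm:dioph}
\leavevmode
\begin{enumerate}
\item If $m\ge3$ and $\lambda\in(0,\infty)^m$ is Diophantine, then $E_\lambda$
has HCP, and hence is a Markov set.
\item For every $m\ge1$, the set of $\lambda\in(0,\infty)^m$ for which
$E_\lambda$ is a Markov set is meagre.
\end{enumerate}
\end{thm}

\begin{rmk}
The vectors with algebraically independent entries form a residual set of full
measure. So for $m\ge3$, both behaviours occur among them, and the algebraic
relations between the exponents do not decide the Markov property. Note also
that in (1), the origin is not $d$-accessible for any $d$. Indeed, if
$j\in\NN^m$ lists the orders of vanishing of $x_1,\dots,x_m$ along a polynomial
arc entering $E_\lambda$, then the order of $y$ would be
$j\cdot\lambda\notin\ZZ$. In particular, these sets are not UPC.
\end{rmk}

The reason for (1) is the following. At distance about $e^{-\ell}$ from the
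origin, the thickness of $E_\lambda$ is exponentially small in $\ell$. So one
branch of $y=x^\lambda$ only contributes a harmonic measure of order $1/\ell$.
However, an estimate on the real branch can be continued over about $\sqrt\ell$
turns in each of $m-1$ directions. For $m\ge3$ this gives a number of branches
of order at least $\ell$, and the Diophantine condition keeps them apart.

\subsection{Many short segments}

\begin{lem}\label{lem:segments}
Given $\kappa,\tau,B>0$, there is an $\eps>0$ with the following property. Let
$H\in\NN$ and $1\le\ell\le BH^2$. Let $\omega_k$, for $k\in\{1,\dots,H\}^2$, be
points of the unit circle with
\[
|\omega_k-\omega_{k'}|\ge\kappa|k-k'|^{-\tau}\qquad\text{for }k\ne k'.
\]
Let $g$ be a continuous subharmonic function on $\CC$ such that $g\le1+\eps$ on
$\{|\zeta|\le3\}$ and $g\le1/2$ on all the segments
$I_k:=[1-e^{-2\ell},1]\cdot\omega_k$. Then $g<1$ on the unit circle.
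\end{lem}

\begin{proof}
Let $\mu$ be the average over $k$ of the normalized length measures on the
$I_k$, and let $\Delta(\zeta,r)$ be the disc with centre $\zeta$ and radius $r$.
We always have $\mu(\Delta(\zeta,r))\le2re^{2\ell}$.

Suppose that $r\ge e^{-2\ell}$. If $I_k$ meets $\Delta(\zeta,r)$, then
$|\omega_k-\zeta|\le2r$. Any two such indices have distance at least
$D:=(\kappa/4r)^{1/\tau}$, so there are at most $(1+H/D)^2$ of them. Thus
$\mu(\Delta(\zeta,r))\le2H^{-2}+2(4r/\kappa)^{2/\tau}$. For every $\zeta\in\CC$,
it follows that
\begin{equation}\label{eq:pot}
\int\log^+\frac1{|\zeta-\omega|}\,d\mu(\omega)
=\int_0^1\mu(\Delta(\zeta,r))\,\frac{dr}r
\le2+4B+\tau(4/\kappa)^{2/\tau}.
\end{equation}

Consider the Green potential of $\mu$ in the disc of radius $3$,
\[
U(\zeta):=\int\log\frac{|9-\zeta\bar\omega|}{3|\zeta-\omega|}\,d\mu(\omega).
\]
It is continuous on the closed disc, harmonic off $\bigcup_kI_k$, and zero for
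$|\zeta|=3$. The integrand is at most $\log(4/|\zeta-\omega|)$, so by
\eqref{eq:pot}, $U\le C_1$ for a constant $C_1=C_1(\kappa,\tau,B)$. On the unit
circle, $U\ge\log(4/3)$.

The function $g+U/(2C_1)$ is subharmonic off the segments, and it is at most
$1+\eps$ on the segments and for $|\zeta|=3$. By the maximum principle, it is at
most $1+\eps$ on the whole disc. So any $\eps<\log(4/3)/(2C_1)$ works.
\end{proof}

\subsection{The estimate at the tip}

\begin{prop}\label{prop:tip}
If $m\ge3$ and $\lambda\in(0,\infty)^m$ is Diophantine, then there is a
$\beta>0$ such that $V_{E_\lambda}(z)=O(|z|^\beta)$ as $z\to0$.
\end{prop}

\begin{proof}
Write $E:=E_\lambda$ and $\one:=(1,\dots,1)\in\RR^m$. For $w\in\CC^m$, write
$e^w:=(e^{w_1},\dots,e^{w_m})$. Let $C_0>0$ be a bound for $V_E$ on the closed
unit polydisc.

Let $P$ be a non-constant polynomial with $\|P\|_E\le1$, and set
$u:=\log^+|P|/\deg P$. This function is continuous, plurisubharmonic and
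non-negative, and it vanishes on $E$. For $s\in\RR^m$, set
\[
\Phi(s):=\max\{u(x,y)\mid|x_i|\le e^{s_i}\text{ for all }i,\
|y|\le e^{\lambda\cdot s}\}.
\]
The function $\Phi$ is continuous and non-decreasing in each variable. It
suffices to find $\delta>0$ and $\ell_0$, independent of $P$, such that
\begin{equation}\label{eq:goal}
\Phi(-2\ell\one)\le C_0e^{-\delta\ell}\qquad\text{for all }\ell\ge\ell_0.
\end{equation}
Suppose that \eqref{eq:goal} fails for some $\ell$. We derive a contradiction,
provided that $\delta\le1/64$ is small enough and $\ell\ge64$ is large enough in
terms of $\lambda$.

\medskip

\textbf{Step 1: a point where $\Phi$ varies slowly.}
We touch $\log\Phi$ from above by a paraboloid, as in the
Alexandrov--Bakelman--Pucci method. Let $K$ be the closed Euclidean ball with
centre $s^0:=-\ell\one$ and radius $\ell/4$. The coordinates of every $s\in K$
lie in $[-5\ell/4,-3\ell/4]$. This has two consequences. Firstly,
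$C_0e^{-\delta\ell}<\Phi\le C_0$ on $K$. Secondly,
\begin{equation}\label{eq:inE}
(e^s,\gamma e^{\lambda\cdot s})\in E\qquad
\text{for }s\in K\text{ and }\gamma\in[1-e^{-2\ell},1].
\end{equation}
Let $s^*$ maximize $\log\Phi(s)-64\delta|s-s^0|_2^2/\ell$ on $K$. Comparison
with $s^0$ gives $|s^*-s^0|_2\le\ell/8$. Set $\Phi_*:=\Phi(s^*)>0$ and
$p:=128\delta(s^*-s^0)/\ell$. Then $|p|_2\le16\delta$, and
\begin{equation}\label{eq:touch}
\Phi(s^*+v)\le\Phi_*\exp\bigl(p\cdot v+64\delta|v|_2^2/\ell\bigr)
\qquad\text{for }|v|_2\le\ell/8.
\end{equation}
In particular, we have $s^*+v\in K$ and $\Phi(s^*+v)\le e^2\Phi_*$ for all $v$
in the symmetric convex set
\[
\Omega:=\{v\in\RR^m\mid|p\cdot v|\le1,\ |v|_2\le\sqrt\ell\,\}.
\]

\medskip

\textbf{Step 2: $u$ is small on many branches.}
Let $\theta\in\frac1{20}\Omega$ and $\gamma\in[1-e^{-2\ell},1]$. Consider the
subharmonic function
\[
\xi\mapsto u(e^w,\gamma e^{\lambda\cdot w}),\qquad w=s^*+20\xi\theta,
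\]
on the closed unit disc. It is bounded by $e^2\Phi_*$, since
$\operatorname{Re}w\in s^*+\Omega$, and it vanishes on $[-1,1]$ by
\eqref{eq:inE}. In the upper half disc, the harmonic measure of the circular arc
at $\xi=i/20$ is $\frac4\pi\arctan\frac1{20}<\frac1{2e^2}$. Hence
\begin{equation}\label{eq:small}
u\bigl(e^{s^*+i\theta},\gamma e^{\lambda\cdot(s^*+i\theta)}\bigr)\le\Phi_*/2 .
\end{equation}

\medskip

\textbf{Step 3: restriction to a vertical line.}
The maximum defining $\Phi_*$ is attained on the distinguished boundary of the
polydisc, say at a point whose $x$-coordinate is $e^{s^*+i\theta^*}$ with
$\theta^*\in[-\pi,\pi]^m$. Define
\[
g(\zeta):=\Phi_*^{-1}\,u\bigl(e^{s^*+i\theta^*},
\zeta e^{\lambda\cdot(s^*+i\theta^*)}\bigr),\qquad\zeta\in\CC.
\]
This function is continuous and subharmonic, and its maximum on the unit circle
is $1$. Applying \eqref{eq:touch} to
$v=\frac{\log3}{\lambda\cdot\one}\,\one$, we obtain
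\begin{equation}\label{eq:g}
g(\zeta)\le e^{C\delta}\qquad\text{for }|\zeta|\le3,
\end{equation}
where $C$ only depends on $\lambda$.

Choose three distinct indices $i_0,i_1,i_2$ with $|p_{i_0}|=|p|$. This is where
we use $m\ge3$. Set $H:=\lfloor\sqrt\ell/1000\rfloor$. For
$k=(k_1,k_2)\in\{1,\dots,H\}^2$, define $j(k)\in\ZZ^m$ as follows. Its entries
at $i_1$ and $i_2$ are $k_1$ and $k_2$. Its entry at $i_0$ is an integer nearest
to $-(p_{i_1}k_1+p_{i_2}k_2)/p_{i_0}$, or $0$ if $p=0$. All other entries are
$0$. Then
\[
|p\cdot j(k)|\le8\delta,\qquad|j(k)|_2\le3H,\qquad
0<|j(k)-j(k')|\le3|k-k'|\quad\text{for }k\ne k'.
\]
The vector $\theta:=\theta^*+2\pi j(k)$ therefore satisfies
$|p\cdot\theta|\le16\pi(\sqrt m+1)\delta$ and
$|\theta|_2\le\pi\sqrt m+6\pi H$. So it lies in $\frac1{20}\Omega$ if $\delta$
is small and $\ell$ is large. Since $e^{s^*+i\theta}=e^{s^*+i\theta^*}$,
inequality \eqref{eq:small} says that
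\[
g\le1/2\quad\text{on }[1-e^{-2\ell},1]\cdot\omega_k,\qquad
\text{where }\omega_k:=e^{2\pi i\,j(k)\cdot\lambda}.
\]
The Diophantine condition gives
$|\omega_k-\omega_{k'}|\ge4\kappa3^{-\tau}|k-k'|^{-\tau}$ for $k\ne k'$, and we
have $\ell\le4\cdot10^6H^2$ for large $\ell$. Lemma~\ref{lem:segments} thus
provides an $\eps>0$ which only depends on $\lambda$. If $\delta$ is so small
that $e^{C\delta}\le1+\eps$ in \eqref{eq:g}, then $g<1$ on the unit circle. This
is the desired contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dioph}}

\begin{proof}[Proof of (1)]
The map $(s,\beta)\mapsto(e^s,e^{\lambda\cdot s}(1+\beta e^{s_1}))$ is a
diffeomorphism from $\RR^{m+1}$ onto $(0,\infty)^m\times\RR$. It identifies
$E_\lambda\setminus\{0\}$ with the convex polyhedron
$\{s_i\ge2s_j\text{ for all }i,j,\ |\beta|\le1\}$, which has non-empty interior.
A smooth curve which starts in this polyhedron, and whose initial velocity
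points to an interior point, immediately enters the interior. Hence every point
of $E_\lambda\setminus\{0\}$ is $1$-accessible. Now apply
Proposition~\ref{prop:hcp} with $S=\{0\}$, using Proposition~\ref{prop:tip}.
\end{proof}

\begin{proof}[Proof of (2)]
First let $\lambda=\alpha k$, where $k\in\NN^m$ and $\alpha>0$ is irrational.
Apply Proposition~\ref{prop:obs} with
\[
z_0:=0,\qquad t:=x^k,\qquad b:=0,\qquad P:=y,\qquad\nu:=\alpha.
\]
On $E_\lambda$, we have $|y-t^\alpha|\le x_1t^\alpha$ and
$x_1^{2k\cdot\one}\le t$, so assumption~(1) holds for every $R$. The points with
$x_1=\dots=x_m$ and $y=x^\lambda$ show that assumption~(2) holds with
$q=\min(\alpha,1/(k\cdot\one))$. Since $R$ is arbitrary, $E_\lambda$ is not a
Markov set. These $\lambda$ are dense in $(0,\infty)^m$.

Next, $E_\lambda$ is the image of a fixed compact set under the map
$(x,\beta)\mapsto(x,x^\lambda(1+\beta x_1))$, which is jointly continuous in
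$(x,\beta,\lambda)$. So $\|P\|_{E_\lambda}$ is continuous in $\lambda$ for every
polynomial $P$. For $N\in\NN$, the set of those $\lambda$ for which Markov's
inequality holds with $A=\sigma=N$ is therefore closed in $(0,\infty)^m$. By the
first paragraph, it is nowhere dense. The union of these sets over $N$ is the
set in question.
\end{proof}

We end with two questions which our arguments leave open.

\begin{qu}
Can $E_\lambda\subseteq\RR^3$ be a Markov set for a Diophantine
$\lambda\in(0,\infty)^2$?
\end{qu}

\begin{qu}
Do uniform Puiseux expansions imply that every fat compact definable set is UPC?
The converse holds by \cite{PP} and Theorem~\ref{thm:main}.
\end{qu}

\begin{thebibliography}{99}

\bibitem{BP}
L.~Bialas-Ciez and R.~Pierzcha{\l}a, \emph{H\"older continuity of Green
functions for Markov sets}, preprint (2026), arXiv:2611.33131.

\bibitem{CP}
D.~Coman and E.~A. Poletsky, \emph{Polynomial estimates, exponential curves and
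Diophantine approximation}, Math. Res. Lett. \textbf{17} (2010), 1125--1136.

\bibitem{DM}
L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal
structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{DS}
L.~van den Dries and P.~Speissegger, \emph{The real field with convergent
generalized power series}, Trans. Amer. Math. Soc. \textbf{350} (1998),
4377--4421.

\bibitem{Goe}
P.~Goetgheluck, \emph{In\'egalit\'e de Markov dans les ensembles effil\'es},
J. Approx. Theory \textbf{30} (1980), 149--154.

\bibitem{LP}
N.~Levenberg and E.~A. Poletsky, \emph{Pluripolar hulls}, Michigan Math. J.
\textbf{46} (1999), 151--162.

\bibitem{Mil1}
C.~Miller, \emph{Exponentiation is hard to avoid}, Proc. Amer. Math. Soc.
\textbf{122} (1994), 257--259.

\bibitem{Mil2}
C.~Miller, \emph{Expansions of the real field with power functions}, Ann. Pure
Appl. Logic \textbf{68} (1994), 79--94.

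\bibitem{Paw}
W.~Paw{\l}ucki, \emph{Le th\'eor\`eme de Puiseux pour une application
sous-analytique}, Bull. Polish Acad. Sci. Math. \textbf{32} (1984), 555--560.

\bibitem{PP}
W.~Paw{\l}ucki and W.~Ple\'sniak, \emph{Markov's inequality and $C^\infty$
functions on sets with polynomial cusps}, Math. Ann. \textbf{275} (1986),
467--480.

\bibitem{Pie05}
R.~Pierzcha{\l}a, \emph{UPC condition in polynomially bounded o-minimal
structures}, J. Approx. Theory \textbf{132} (2005), 25--33.

\bibitem{Pie10}
R.~Pierzcha{\l}a, \emph{Siciak's extremal function of non-UPC cusps.~I},
J. Math. Pures Appl. \textbf{94} (2010), 451--469.

\bibitem{Pie12}
R.~Pierzcha{\l}a, \emph{Markov's inequality in the o-minimal structure of
convergent generalized power series}, Adv. Geom. \textbf{12} (2012), 647--664.

\bibitem{Ple90}
W.~Ple\'sniak, \emph{Markov's inequality and the existence of an extension
operator for $C^\infty$ functions}, J. Approx. Theory \textbf{61} (1990),
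106--117.

\bibitem{Ple03}
W.~Ple\'sniak, \emph{Pluriregularity in polynomially bounded o-minimal
structures}, Univ. Iagel. Acta Math. \textbf{41} (2003), 205--214.

\bibitem{Rai}
A.~Rainer, \emph{Arc-smooth functions and cuspidality of sets},
arXiv:2112.14163.

\bibitem{RSW}
J.-P. Rolin, P.~Speissegger and A.~J. Wilkie, \emph{Quasianalytic
Denjoy--Carleman classes and o-minimality}, J. Amer. Math. Soc. \textbf{16}
(2003), 751--777.

\bibitem{Zer}
M.~Zerner, \emph{D\'eveloppement en s\'eries de polyn\^omes orthonormaux des
fonctions ind\'efiniment diff\'erentiables}, C. R. Acad. Sci. Paris
\textbf{268} (1969), 218--220.

\end{thebibliography}

\end{document}
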